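\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\boB}{\mathcal{B}}
\newcommand{\boH}{\mathcal{H}}
\newcommand{\boP}{\mathcal{P}}
\newcommand{\boX}{\mathcal{X}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\begin{document}
\title{Opening infinitely many nodes: how large can the necks be?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\em Abstract: we join infinitely many compact Riemann surfaces by necks, along a graph. We find the exact condition on the sizes of the necks under which, whatever the components, the map sending a holomorphic differential to its periods is an isomorphism for a given norm.}

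\section{Introduction}

On a compact Riemann surface, the $A$-periods of a holomorphic differential determine it and can be chosen freely. Traizet \cite{traizet} extended this fact to surfaces built from an infinite graph $\Gamma$, with a sphere for each vertex and a neck of size $t_e$ for each edge $e$. He proved that the period map is an isomorphism for a wide class of norms, provided that the coordinates used for gluing have bounded distortion and that $\bt=(t_e)$ is small enough. His argument is perturbative and leaves open the following question.

\medskip

{\em For which sizes of the necks is the period map an isomorphism?}

\medskip

We allow components of any genus, arbitrary coordinates, and every $\bt$ for which the gluing makes sense (that is, $|t_e|<1$ for coordinate disks of radius one). From the graph, the norm and $\bt$ we define a number $\kappa(\bt)$, which is a kind of spectral radius. Our main result, theorem \ref{main}, says that the period map is an isomorphism for every choice of the components {\em if and only if} $\kappa(\bt)<1$. The ``only if'' part uses a mild property of the norm, which all weighted $\ell^p$ norms have.

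For these norms we compute $\kappa(\bt)$. For instance, let $\Gamma$ have bounded degree and growth rate $\beta$, and let $|t_e|=\tau$ for all $e$. For the $\ell^p$ norm the condition is
$$\tau\,\beta^{|1/2-1/p|}<1 .$$
So any $\tau<1$ will do if $p=2$, or if $\Gamma$ has subexponential growth. In the original setting of spheres with admissible coordinates and $\|\bt\|_\infty<1$, we show that $\kappa(\bt)\le 1$ is enough, and that $1$ cannot be replaced by a larger number (theorem \ref{spheres}). We also obtain the decay of normalised differentials for large necks, analytic dependence on $\bt$, and a version with poles.

\medskip

For finite graphs, expansions of differentials near $\bt=0$ go back to Fay \cite{fay} and Yamada \cite{yamada}. Hu and Norton \cite{hu-norton}, using the method of \cite{gkn}, write them as sums over paths in the graph. For infinite graphs, Chen and Traizet \cite{chen-traizet} adapted \cite{traizet} to a chain of tori, again with small necks. Square integrable differentials on open surfaces have a classical theory based on the bilinear relation \cite{kusunoki,accola,marden}, and uniqueness for the $\ell^2$ norm is in the spirit of that theory.

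As in \cite{traizet}, we solve a fixed point equation for Laurent coefficients. We replace the Cauchy estimates used there by a form of the Grunsky inequality; see \cite{rss,ss} for versions with several disks and in higher genus. For the converse, we build translation surfaces which show that this inequality is the only constraint on the way energy travels along the graph.

\section{Opening nodes}

Let $\Gamma=(V,E)$ be a connected oriented graph with at least one edge, in which each vertex has finite degree. Loops and multiple edges are allowed. We write $E_v^-$ and $E_v^+$ for the edges which start and end at $v$, and $E_v$ for their union. Each edge consists of two half-edges $h$ and $\bar h$, and $H_v$ is the set of half-edges at $v$.

A {\em choice of components} consists of the following data for each $v\in V$:
\begin{itemize}
\item a compact connected Riemann surface $S_v$, of any genus $g_v$;
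\item disjoint open sets $D_h\subset S_v$ for $h\in H_v$, with biholomorphisms $z_h$ from $D_h$ onto the unit disk; we put $p_h=z_h^{-1}(0)$;
\item cycles $A_{v,1},\dots,A_{v,g_v}$ which avoid the points $p_h$ and are the $A$-cycles of a symplectic basis of $H_1(S_v,\Z)$.
\end{itemize}
No uniformity in $v$ is required.

Let $\bt=(t_e)_{e\in E}$ be complex numbers with $|t_e|<1$, and put $t_h=t_{\bar h}=t_e$ for the two halves of $e$. Let $S_v^{\bt}$ be $S_v$ minus the sets $\{|z_h|\le|t_h|\}$, $h\in H_v$. The surface $\Sigma_{\bt}$ is obtained by gluing the annuli $|t_h|<|z_h|<1$ in pairs by the relation $z_hz_{\bar h}=t_h$. When $t_h=0$, we join $p_h$ to $p_{\bar h}$ by a node instead.

\section{Regular differentials}

A {\em regular differential} $\omega$ on $\Sigma_{\bt}$ is holomorphic except at the nodes, where it may have simple poles with opposite residues on the two branches. Let $\gamma_e$ be a positively oriented circle $|z_h|=\mbox{const}$ in the neck, where $h$ is the terminal half of $e$. The {\em period vector} $\alpha=L(\omega)$ consists of the numbers
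$$\alpha_e=\int_{\gamma_e}\omega,\qquad \alpha_{v,j}=\int_{A_{v,j}}\omega ,$$
where $A_{v,j}$ is first pushed radially into $S_v^{\bt}$. It satisfies
\begin{equation}\label{compatible}
\sum_{e\in E_v^-}\alpha_e=\sum_{e\in E_v^+}\alpha_e\qquad\mbox{for all }v\in V.
\end{equation}

Let us recall the result of \cite{traizet}, in which all the $S_v$ are Riemann spheres with standard coordinate $z$. The coordinates are {\em admissible} if $p_h\neq\infty$ and $c_1|z_h|\le|z-p_h|\le c_2|z_h|$ on $D_h$, with $c_1,c_2>0$ independent of $h$. A pair of {\em admissible norms} consists of monotonic norms (definition \ref{def-monotonic} below) on spaces $\boB_E\subset\C^E$ and $\boB_V\subset\C^V$, for which the maps
\begin{equation}\label{admissible}
\alpha\mapsto\Big(\sum_{e\in E_v}|\alpha_e|\Big)_{v\in V},\qquad
u\mapsto\big(|u_v|+|u_{v'}|\big)_{e=vv'\in E}
\end{equation}
are bounded. There is a further completeness condition, which we shall not use.

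\begin{theorem}[Traizet \cite{traizet}]\label{th-traizet}
Let the components be spheres, with admissible coordinates and norms. Measure $\omega$ by the $\boB_V$ norm of the suprema of $|\omega/dz|$ on the domains $S_v\setminus\bigcup_h D(p_h,\epsilon)$, for a fixed small $\epsilon$. If $\|\bt\|_\infty$ is small enough, $L$ is an isomorphism onto the subspace of $\boB_E$ defined by \eqref{compatible}.
\end{theorem}

Throughout, an isomorphism is a bounded bijection with bounded inverse.

\subsection{The size of a differential}

A general component has no preferred coordinate, so we measure $\omega$ on circles around the necks. For $|t_h|<|z_h|<1$, write
\begin{equation}\label{laurent}
\omega=a_h\frac{dz_h}{z_h}+d\sum_{n\ge1}\frac{x_{h,n}z_h^{-n}+y_{h,n}z_h^{n}}{\sqrt n}.
\end{equation}
Fix any radii $r_h=r_{\bar h}$ with $\max\{\frac12,|t_h|^{1/2}\}\le r_h<1$, and put
$$|\omega|_v^2=\sum_{h\in H_v}\Big(|a_h|^2+\sum_{n\ge1}\big(r_h^{-2n}|x_{h,n}|^2+r_h^{2n}|y_{h,n}|^2\big)\Big).$$
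This is the square of the Sobolev $H^{-1/2}$ norm of $\omega$ on the circles $|z_h|=r_h$.

\begin{definition}\label{def-monotonic}
Let $\boB_V\subset\C^V$ be a Banach space which contains the finitely supported sequences, and put $\|u\|_V=\infty$ for $u\notin\boB_V$. The norm is {\em monotonic} if $|u|\le|u'|$ implies $\|u\|_V\le\|u'\|_V$. It has the {\em Fatou property} if $\|u\|_V=\sup_F\|1_Fu\|_V$ for all $u\in\C^V$, where $F$ runs over finite sets.
\end{definition}

Given a monotonic norm, let $\boH^1(\Sigma_{\bt})$ be the space of regular differentials for which $\|\omega\|=\|(|\omega|_v)_{v\in V}\|_V$ is finite.

If $\alpha$ satisfies \eqref{compatible}, the compact theory, applied to each $S_v$ separately, gives a unique regular differential $\omega^0$ on $\Sigma_0$ with periods $\alpha$. We put $\|\alpha\|=\|\omega^0\|$, using the same radii, and we call $\boP$ the space of those $\alpha$ for which this is finite. In the setting of theorem \ref{th-traizet}, these norms are equivalent to the ones used there (see theorem \ref{spheres}).

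\subsection{The $\ell^\infty$ case}

If $\Gamma$ has bounded degree, its {\em growth rate} is
$$\beta=\lim_{n\to\infty}\Big(\sup_{v\in V}\#\{w: d(v,w)\le n\}\Big)^{1/n},$$
where $d$ is the graph distance.

\begin{theorem}\label{th-infty}
Let $\Gamma$ have bounded degree, let $\boB_V=\ell^\infty(V)$ and let $0\le\tau<1$. If $\tau\sqrt\beta<1$, then $L:\boH^1(\Sigma_{\bt})\to\boP$ is an isomorphism for every choice of components and every $\bt$ with $\|\bt\|_\infty\le\tau$. If $\tau\sqrt\beta\ge1$ and $|t_e|=\tau$ for all $e$, there is a choice of components for which it is not.
\end{theorem}

\subsection{Monotonic norms}

A {\em path} $\xi$ with $n\ge0$ steps consists of vertices $v_0,\dots,v_n$ and half-edges $h_1,\dots,h_n$ with $h_k\in H_{v_{k-1}}$ and $\bar h_k\in H_{v_k}$. Backtracking is allowed. Put $t_{\xi,k}=|t_{h_1}\cdots t_{h_k}|$, with $t_{\xi,0}=1$, and $t_\xi=t_{\xi,n}$. A {\em measure} is a nonnegative function $m$ on paths. We associate to it two sequences indexed by $V$:
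$$s_m(v)^2=\sum_{\xi\text{ starts at }v}m(\xi),\qquad
f_m(v)^2=\sum_{\xi\text{ ends at }v}m(\xi)\,t_\xi^2 .$$
One should think that an energy $m(\xi)$ is sent along $\xi$, and is multiplied by $|t_e|^2$ each time it crosses an edge $e$.

\begin{definition}
Let $\kappa_n\in[0,\infty]$ be the least constant such that $\|f_m\|_V\le\kappa_n\|s_m\|_V$ for all measures $m$ on paths with $n$ steps such that $s_m\in\boB_V$. We put $\kappa(\bt)=\lim\kappa_n^{1/n}$ if $\kappa_1<\infty$, and $\kappa(\bt)=\infty$ otherwise.
\end{definition}

To see that the limit exists, cut each path $\xi$ with $n+n'$ steps after $n$ steps. Give the first part the mass $m(\xi)$ and the second part the mass $m(\xi)t_{\xi,n}^2$. The resulting measures $m'$ and $m''$ satisfy $s_{m'}=s_m$, $s_{m''}=f_{m'}$ and $f_{m''}=f_m$, so $\kappa_{n+n'}\le\kappa_n\kappa_{n'}$. In particular $\kappa(\bt)<1$ if and only if $\kappa_1<\infty$ and $\kappa_n<1$ for some $n$, and then $\sum\kappa_n$ converges.

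Here is the main result.

\begin{theorem}\label{main}
Fix $\Gamma$, $\bt$ and a monotonic norm.
\begin{enumerate}
\item If $\kappa(\bt)<1$, then for every choice of components, $L:\boH^1(\Sigma_{\bt})\to\boP$ is an isomorphism, and
$$\frac1{\sqrt2}\|L(\omega)\|\le\|\omega\|\le\Big(1+6\sum_{n\ge1}\kappa_n\Big)\|L(\omega)\|.$$
\item If $\kappa(\bt)\ge1$ and the norm has the Fatou property, there is a choice of components for which $L$ is not an isomorphism.
\end{enumerate}
\end{theorem}

\subsection{Examples of monotonic norms}

For $1\le p\le\infty$ and any weight $\sigma:V\to(0,\infty)$, the norm $\|u\|_V=\|\sigma u\|_p$ is monotonic and has the Fatou property. Let $M_n(v,w)$ be the maximum of $t_\xi$ over the paths with $n$ steps from $v$ to $w$, or $0$ if there is no such path.

\begin{proposition}\label{prop-lp}
Let $\frac1q=|\frac12-\frac1p|$ and $k_{vw}=\sigma(w)M_n(v,w)/\sigma(v)$. Then
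$$\kappa_n=\sup_v\|(k_{vw})_w\|_q\quad\mbox{if }p\le2,\qquad
\kappa_n=\sup_w\|(k_{vw})_v\|_q\quad\mbox{if }p\ge2 .$$
\end{proposition}
Proof. Let $c_{vw}$ be $\sigma(v)$ times the square root of the total mass of the paths from $v$ to $w$. Then
$$\sigma(v)s_m(v)=\|(c_{vw})_w\|_2,\qquad \sigma(w)f_m(w)\le\|(k_{vw}c_{vw})_v\|_2,$$
with equality if $m$ is carried by maximising paths. If $p\ge2$, H\"older's inequality in $v$ and the inclusion $\ell^2\subset\ell^p$ give
$$\|\sigma f_m\|_p\le\sup_w\|(k_{vw})_v\|_q\,\|c\|_{\ell^p(V\times V)}\le\sup_w\|(k_{vw})_v\|_q\,\|\sigma s_m\|_p .$$
If $p\le2$, the inclusion $\ell^p\subset\ell^2$ and H\"older's inequality in $w$ give
$$\|\sigma f_m\|_p\le\|(k_{vw}c_{vw})\|_{\ell^p(V\times V)}\le\sup_v\|(k_{vw})_w\|_q\,\|\sigma s_m\|_p .$$
These constants are optimal by the equality case of H\"older's inequality, applied to paths with a common end in the first case and a common origin in the second.
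\cqfd

Take $\sigma=1$. For $p=2$ we find $\kappa(\bt)=\|\bt\|_\infty$, on any graph. If $\Gamma$ has bounded degree, then
$$\kappa(\bt)\le\|\bt\|_\infty\,\beta^{|1/2-1/p|}.$$
Equality holds when $|t_e|$ is constant, because every vertex at distance at most $n$ from $v$ is reached from $v$ in exactly $n$ or $n-1$ steps. So theorem \ref{th-infty} follows from theorem \ref{main}.

\subsection{The case of spheres}

\begin{theorem}\label{spheres}
Assume that the components are spheres, the norms are admissible and $\|\bt\|_\infty<1$. Take all the radii $r_h$ equal.
\begin{enumerate}
\item For arbitrary coordinates, $\boP$ is the subspace of $\boB_E$ defined by \eqref{compatible}, with an equivalent norm.
\item If the coordinates are admissible and $\|\bt\|_\infty<\rho<1$, then $\|\omega\|$ is equivalent to the $\boB_V$ norm of the suprema of $|\omega/dz|$ on the domains $\Omega_v(\rho)=S_v\setminus\bigcup_h\{|z_h|<\rho\}$.
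\item If the coordinates are admissible and $\kappa(\bt)\le1$, then $L$ is an isomorphism.
\item For the $\ell^p$ norms with $p\ne2$, and for any $\lambda>1$, there is such a surface, with admissible coordinates, no nodes and $\kappa(\bt)\le\lambda$, for which $L$ is not injective (if $p>2$) or not onto (if $p<2$).
\end{enumerate}
\end{theorem}

\begin{remark}
\em Let $C_0$ be the product of the norms of the maps \eqref{admissible}. For paths with one step, $f_m(v)\le\|\bt\|_\infty\sum_{w\sim v}s_m(w)$, where $w\sim v$ means that $w$ is adjacent to $v$. Hence $\kappa(\bt)\le C_0\|\bt\|_\infty$. Moreover the domain in theorem \ref{th-traizet} lies between $\Omega_v(\epsilon/c_1)$ and $\Omega_v(\epsilon/c_2)$. So theorem \ref{spheres} contains theorem \ref{th-traizet}.
\end{remark}

\begin{remark}
\em Point 2 of theorem \ref{main} holds on every graph, but the genus of the components is not controlled. Point 4 above uses spheres, but on particular graphs. We do not determine the exact threshold for spheres on a prescribed graph.
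\end{remark}

\begin{example}
\em Consider a hyperbolic surface glued from pairs of pants with geodesic boundary. By the collar lemma, it is of the form $\Sigma_{\bt}$ with $\Gamma$ trivalent and spheres as components, and a cuff of length $l$ has
$$|t_e|=\exp\Big(-\frac{4\pi}{l}\arctan\frac1{\sinh(l/2)}\Big).$$
If all cuffs have length at most $5$, then $\|\bt\|_\infty<0.67<2^{-1/2}$. Since $\beta\le2$, the period map is an isomorphism for all the $\ell^p$ norms. If $\beta=1$, any upper bound on the lengths is enough.
\end{example}

\subsection{Decay of normalised differentials}

\begin{corollary}\label{cor-decay}
Let $\tau=\|\bt\|_\infty<1$, with any graph and any components, and take $\boB_V=\ell^2(V)$. If $\omega^0$ vanishes on $S_v$ for all $v$ outside a finite set $F$, then $\omega=L^{-1}(\alpha)$ satisfies
$$\Big(\sum_{d(v,F)\ge n}|\omega|_v^2\Big)^{1/2}\le\frac{6\,\tau^n}{1-\tau}\,\|\alpha\|\qquad\mbox{for all }n\ge1 .$$
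\end{corollary}

\section{Proof of theorem \ref{main}: sufficiency}\label{section-sufficiency}

We write $x_h=(x_{h,n})_{n\ge1}$ and $x_v=(x_h)_{h\in H_v}$, and we denote their $\ell^2$ norms by $|x_h|$ and $|x_v|$. Let $\boX$ be the Banach space of families $x$ for which $\|x\|=\|(|x_v|)_{v\in V}\|_V$ is finite.

We begin with a single component. For $\chi\in H^1(S_v,\C)$, put $\Vol(\chi)=\frac i2\int\chi\wedge\bar\chi$. This number is zero if the $A$-periods of $\chi$ are zero. Let $\omega$ be a meromorphic differential on $S_v$, with poles only at the points $p_h$ and no residues. Its periods define a class $[\omega]\in H^1(S_v,\C)$. Let $\Omega$ be the complement of the disks $|z_h|<\rho_h$, where $0<\rho_h<1$. Riemann's bilinear relation, with the boundary terms computed from \eqref{laurent}, reads
\begin{equation}\label{area}
\frac i2\int_\Omega\omega\wedge\bar\omega=\Vol([\omega])+\pi\sum_{h\in H_v}\sum_{n\ge1}\big(\rho_h^{-2n}|x_{h,n}|^2-\rho_h^{2n}|y_{h,n}|^2\big).
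\end{equation}

Let $\alpha$ satisfy \eqref{compatible}, and let $y^0$ be the family of coefficients $y_{h,n}$ of $\omega^0$. The coefficients $x_{h,n}$ of $\omega^0$ are zero.

\begin{lemma}\label{lemma-grunsky}
There is a linear operator $G_v$ with $|G_vx_v|\le|x_v|$ and the following property. The map $\omega\mapsto x_v$ is a bijection from the holomorphic differentials on $S_v^{\bt}$ with periods $\alpha$ to the sequences such that $\limsup_n|x_{h,n}|^{1/n}\le|t_h|$ for all $h\in H_v$. Moreover $y_v=y^0_v+G_vx_v$.
\end{lemma}
Proof. If $x_v$ has finite support, let $\eta(x_v)$ be the meromorphic differential on $S_v$ with zero $A$-periods, no residues, and the principal parts prescribed by $x_v$. Let $G_vx_v$ be its family of coefficients $y_{h,n}$. The left side of \eqref{area} is nonnegative, so letting $\rho_h\to1$ gives $|G_vx_v|\le|x_v|$. This is the Grunsky inequality. We extend $G_v$ by continuity.

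Let $x_v$ satisfy the $\limsup$ condition, and let $x_v^N$ be its truncations. By \eqref{area}, the differentials $\eta(x_v^N)$ form a Cauchy sequence in $L^2(\Omega)$ whenever all $\rho_h>|t_h|$. So they converge locally uniformly on $S_v^{\bt}$ to a differential $\eta(x_v)$, with zero periods and coefficients $x_v$ and $G_vx_v$. Then $\omega^0+\eta(x_v)$ has the required properties.

Conversely, let $\omega$ be holomorphic on $S_v^{\bt}$ with periods $\alpha$. The $\limsup$ condition holds because \eqref{laurent} converges. The difference $\omega-\omega^0-\eta(x_v)$ extends holomorphically to $S_v$ and has zero $A$-periods, so it vanishes.
\cqfd

Let $G$ act by $G_v$ at each vertex, and define
$$(Ty)_{h,n}=t_h^n\,y_{\bar h,n},\qquad (Ry)_{h,n}=r_h^n\,y_{h,n}.$$
Substitute $z_{\bar h}=t_h/z_h$ in \eqref{laurent}. Since $a_{\bar h}=-a_h$, the differentials given by the lemma agree on the necks if and only if $x=Ty$. When $t_h=0$, this equation says that the pole at $p_h$ is at most simple. Therefore the regular differentials with periods $\alpha$ correspond to the solutions of
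\begin{equation}\label{fixed}
x=T(y^0+Gx)
\end{equation}
with all $|x_v|$ finite. The $\limsup$ condition is automatic for such a solution, because $y=y^0+Gx$ satisfies $\limsup_n|y_{h,n}|^{1/n}\le1$.

Call a linear operator $G'$ a {\em vertex operator} if $|(G'x)_v|\le|x_v|$ for all $x$ and $v$. Call $T'$ an {\em edge operator} if $|(T'y)_h|\le|t_h|\,|y_{\bar h}|$ for all $y$ and $h$.

\begin{lemma}\label{lemma-paths}
If the $T_k$ are edge operators and the $G_k$ are vertex operators, then the norm of $T_nG_{n-1}T_{n-1}\cdots G_1T_1$ on $\boX$ is at most $\kappa_n$.
\end{lemma}
Proof. Given $y^{(0)}\in\boX$, put $x^{(k)}=T_ky^{(k-1)}$ and $y^{(k)}=G_kx^{(k)}$. On each $H_v$, choose a probability $\nu_k$ such that $|y_h^{(k-1)}|^2=\nu_k(h)|y_v^{(k-1)}|^2$. Writing $v(h)$ for the vertex of $h$, we have
$$|x_w^{(k)}|^2\le\sum_{h:\,\bar h\in H_w}|t_h|^2\,\nu_k(h)\,|y^{(k-1)}_{v(h)}|^2,\qquad |y^{(k)}_w|\le|x^{(k)}_w| .$$
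Define $m(\xi)=|y^{(0)}_{v_0}|^2\,\nu_1(h_1)\cdots\nu_n(h_n)$. Then $s_m(v)=|y_v^{(0)}|$, and iterating the inequalities gives $|x_w^{(n)}|\le f_m(w)$.
\cqfd

\noindent 1) $L$ is bounded. Since $y^0=y-Gx$, we have $|Ry_v^0|\le|Ry_v|+|R^{-1}x_v|$. Hence $|\omega^0|_v\le\sqrt2\,|\omega|_v$.

\medskip

\noindent 2) $L$ is onto. By the choice of the radii, $T$, $\frac12TR^{-1}$, $\frac12R^{-1}T$ and $\frac14R^{-1}TR^{-1}$ are edge operators. If $\alpha\in\boP$, then $\|Ry^0\|\le\|\alpha\|$. Define $x$ by
\begin{equation}\label{series}
R^{-1}x=\sum_{n\ge1}R^{-1}(TG)^{n-1}TR^{-1}\,(Ry^0).
\end{equation}
By lemma \ref{lemma-paths}, the $n$-th term has norm at most $4\kappa_n\|\alpha\|$. So the series converges in $\boX$, and $x$ solves \eqref{fixed}. The corresponding differential satisfies
\begin{equation}\label{difference}
|\omega-\omega^0|_v^2=|R^{-1}x_v|^2+|RG_vx_v|^2\le2\,|R^{-1}x_v|^2 .
\end{equation}
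Since $4\sqrt2<6$, this gives the upper bound in the theorem.

\medskip

\noindent 3) $L$ is injective. If $\omega\in\boH^1(\Sigma_{\bt})$ has zero periods, then $x\in\boX$ and $x=(TG)^nx$ for all $n$. So $\|x\|\le\kappa_n\|x\|$, which forces $x=0$ and $\omega=0$. This proves point 1 of theorem \ref{main}.
\cqfd

Under the hypotheses of corollary \ref{cor-decay}, the $k$-th term of \eqref{series} is supported within distance $k$ of $F$, and $\kappa_k=\tau^k$. The corollary follows from \eqref{difference} by summing over $k\ge n$.

\section{Proof of theorem \ref{main}: necessity}

We first find flows of energy on $\Gamma$ which are large compared to their sources. Then we build components which carry these flows.

\subsection{Large flows}

Let $m$ be a finitely supported measure on paths of any lengths. We call $m(\xi)t_{\xi,k}^2$ the {\em energy} of $\xi$ at time $k$, and we define $o_m\ge f_m$ by
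$$o_m(v)^2=\sum_\xi\ \sum_{k\ge0:\ v_k=v}m(\xi)\,t_{\xi,k}^2 .$$
For a finite set $F\subset V$, let $K(F)\in[0,\infty]$ be the least constant such that $\|o_m\|_V\le K(F)\|s_m\|_V$ for all such measures whose paths avoid $F$.

\begin{lemma}\label{lemma-flows}
If the norm has the Fatou property and $\kappa(\bt)\ge1$, then $K(F)=\infty$ for every finite set $F$.
\end{lemma}
Proof. We assume that $K(F)<\infty$ and prove that $\kappa(\bt)<1$.

First, $\tau=\|\bt\|_\infty<1$. Indeed, if the edge $e$ does not meet $F$, paths which go back and forth along $e$ give $K(F)^2\ge\sum_{k\ge0}|t_e|^{4k}$. Only finitely many edges meet $F$.

Next, $K(\emptyset)<\infty$. Let $\|s_m\|_V\le1$, and let $F'$ be the union of $F$ and its neighbours. In this paragraph $C$ denotes constants independent of $m$; we use that all norms on $\C^{F'}$ are equivalent. From each path, extract the maximal subpaths which avoid $F$, and give each of them a mass equal to the energy at its starting time. Those which start at time $0$ define a measure $m_1$, and the others define a measure $m_2$. Then
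$$o_m\le o_{m_1}+o_{m_2}+1_Fo_m,\qquad \|o_{m_1}\|_V\le K(F).$$
The total energy of the paths at their first visit to $F$ is at most
$$\sum_{v\in F}s_m(v)^2+\sum_{v\in F'}o_{m_1}(v)^2\le C.$$
At each step the energy is multiplied by at most $\tau^2$. So the sum of all energies from the first visit to $F$ onwards is at most $C/(1-\tau^2)$. This bounds $1_Fo_m^2$ and $s_{m_2}^2$, which are supported in $F'$. Since $\|o_{m_2}\|_V\le K(F)\|s_{m_2}\|_V$, we get $\|o_m\|_V\le C$.

We conclude with an argument borrowed from the Datko--Pazy theorem on stable semigroups. Let $m$ be finitely supported on paths with $n$ steps. For each $\xi$ and each $0\le k\le n$, give the part of $\xi$ after time $k$ the mass $m(\xi)t_{\xi,k}^2$. The resulting measure $m'$ satisfies $s_{m'}=o_m$ and $f_{m'}=\sqrt{n+1}\,f_m$. Hence
$$\sqrt{n+1}\,\|f_m\|_V\le\|o_{m'}\|_V\le K(\emptyset)\|o_m\|_V\le K(\emptyset)^2\|s_m\|_V .$$
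Only finitely many paths with $n$ steps end in a given finite set. So by the Fatou property, the bound on $\|f_m\|_V$ extends to all measures on such paths. Thus $\kappa_n\le K(\emptyset)^2/\sqrt{n+1}$ for all $n$, and $\kappa(\bt)<1$.
\cqfd

\subsection{Components which carry a given flow}

The next lemma uses the freedom in the choice of the $A$-cycles. The volume and the action of the symplectic group play a similar role in Haupt's theorem on periods of abelian differentials; see \cite{kapovich}.

\begin{lemma}\label{lemma-marking}
Let $S$ be a compact Riemann surface, $\chi\in H^1(S,\C)$ and $\epsilon>0$. There is a symplectic basis of $H_1(S,\Z)$ for which the holomorphic differential $\omega^0$ with the same $A$-periods as $\chi$ satisfies $\Vol([\omega^0])\le|\Vol(\chi)|+\epsilon$.
\end{lemma}
Proof. Give the space $H^{1,0}$ of holomorphic differentials the Hermitian norm $|\phi|^2=\Vol([\phi])$. Write $\chi=[\phi+\bar\psi]$ with $\phi,\psi\in H^{1,0}$, so that $\Vol(\chi)=|\phi|^2-|\psi|^2$.

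If $\Lambda\subset H^1(S,\R)$ is a Lagrangian subspace, then $\Vol$ vanishes on $\Lambda\otimes\C$, so $H^1(S,\C)=H^{1,0}\oplus(\Lambda\otimes\C)$. Let $\omega_\Lambda$ be the first component of $\chi$. It depends continuously on $\Lambda$. If $\Lambda$ is rational, its annihilator in $H_1(S,\Z)$ is a primitive Lagrangian sublattice. This sublattice is spanned by the $A$-cycles of a symplectic basis, and for this basis $\omega^0=\omega_\Lambda$. Rational Lagrangian subspaces are dense, as one sees by considering graphs of symmetric matrices. So it suffices to find a real $\Lambda$ with $|\omega_\Lambda|^2\le|\Vol(\chi)|$.

Let $(e_j)$ be an orthonormal basis of $H^{1,0}$, and let $J$ be the antilinear map which fixes each $e_j$. The classes $e_j+\bar e_j$ span a Lagrangian subspace $\Lambda$, and $\bar\psi+J\psi\in\Lambda\otimes\C$. Hence $\omega_\Lambda=\phi-J\psi$. If $\phi$ or $\psi$ is zero, we are done. Otherwise choose $c\in\C$ with $|c|=1$ so that the unit vectors $u=c\psi/|\psi|$ and $u'=\bar c\phi/|\phi|$ have a real inner product. Then $u+u'$ and $i(u-u')$ are orthogonal, so we can choose the basis in such a way that $J$ fixes both. It follows that $Ju=u'$, so $J\psi$ is a positive multiple of $\phi$, and
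$$|\omega_\Lambda|^2=(|\phi|-|\psi|)^2\le\big||\phi|^2-|\psi|^2\big| .$$
\cqfd

\begin{lemma}\label{lemma-realise}
Let $I$ be a nonempty finite set, let $\epsilon>0$, and let $x,y\in\C^I$ satisfy $|x_h|\ne|y_h|$ for all $h$. There exist a compact connected Riemann surface $S$ with a choice of $A$-cycles, disjoint coordinate disks $(D_h,z_h)_{h\in I}$ whose union is not dense, and a differential $\omega$, holomorphic away from the centres of the disks, such that:
\begin{enumerate}
\item $\omega=d(x_h/z_h+y_hz_h)$ on $D_h$;
\item the holomorphic differential $\omega^0$ with the same $A$-periods as $\omega$ satisfies $\Vol([\omega^0])\le\pi(|y|^2-|x|^2)_++\epsilon$.
\end{enumerate}
\end{lemma}
Proof. Put $\Delta=|y|^2-|x|^2$. Since $|x_h|\ne|y_h|$, the function $w=x_h/z_h+y_hz_h$ is univalent near the unit circle and maps it to an ellipse. The side $|z_h|>1$ of the circle goes to one side of the ellipse. On that side, and close to the ellipse, draw a simple closed polygon made of segments of a square grid of small mesh $\delta$. Let $Q_h$ be the annular region between the ellipse and the polygon. We attach $Q_h$ to the unit disk $D_h$ by means of $w$. This gives one piece for each $h\in I$. We add one more piece, a grid rectangle $Q_0$ whose area is close to $\pi(-\Delta)_+$.

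The boundary of each piece is a closed polygon. So it has as many segments of length $\delta$ facing right as facing left, and as many facing up as facing down. Order the pieces cyclically, and glue a segment of each piece which faces right to a segment of the next one which faces left. Pair the remaining segments arbitrarily with segments facing the opposite way. All gluings are translations. We obtain a compact connected Riemann surface $S$, with cone angles in $2\pi\Z$ at the corners. The differential $\omega=dw$ is holomorphic on $S$ away from the centres of the disks, and it has no residues.

Letting $\rho_h\to1$ in \eqref{area} gives
$$\Vol([\omega])=\pi\Delta+\operatorname{area}(Q_0)+\sum_{h\in I}\operatorname{area}(Q_h).$$
With $\delta$ small, we can make this differ from $\pi\Delta_+$ by less than $\epsilon/2$. We choose the $A$-cycles by lemma \ref{lemma-marking}, applied with $\epsilon/2$.
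\cqfd

\subsection{End of the proof}

By lemma \ref{lemma-flows}, we can choose inductively finitely supported measures $m_j$, $j\ge1$, with $\|s_{m_j}\|_V=1$ and $\|o_{m_j}\|_V\ge j$, such that the sets $W_j$ of vertices visited by their paths are disjoint. We shall choose the components over $W_j$ and a vector $\alpha_j\in\boP$ so that, whatever the other components are,
\begin{equation}\label{goal}
\|\alpha_j\|\le2,\qquad\mbox{and}\qquad L(\omega')=\alpha_j\ \Longrightarrow\ \|\omega'\|\ge\frac j2-1 .
\end{equation}
Doing this for all $j$, with arbitrary components elsewhere, proves that $L$ has no bounded inverse.

Fix $j$ and write $m$ and $W$ for $m_j$ and $W_j$. A half-edge at a vertex of $W$ is {\em inner} if its edge has both ends in $W$, and {\em outer} otherwise. For inner $h$, define the numbers
$$y_h=\Big(\sum_\xi\ \sum_{k:\ h_k=h}m(\xi)\,t_{\xi,k-1}^2\Big)^{1/2},\qquad x_h=t_hy_{\bar h}.$$
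For $v\in W$ we have $|x_v|^2=o_m(v)^2-s_m(v)^2$ and $|y_v|\le o_m(v)$. Therefore
$$\big(|y_v|^2-|x_v|^2\big)_+\le s_m(v)^2,\qquad \|x\|\ge\|o_m\|_V-\|s_m\|_V\ge j-1 .$$
Perturb $y$ slightly, keeping $x_h=t_hy_{\bar h}$, so that $|x_h|\ne|y_h|$ for all inner $h$. At each $v\in W$ which has inner half-edges, apply lemma \ref{lemma-realise} to get $S_v$, $\omega$ and $\omega^0$. At the other vertices of $W$ take any component, and $\omega=\omega^0=0$. For the outer half-edges, choose disjoint coordinate disks in the space which is left. Then shrink them: replace $D_h$ by $\{|z_h|<\lambda\}$ and $z_h$ by $z_h/\lambda$, where $\lambda\in(0,1)$ will be chosen below.

Extend $\omega^0$ by zero to the other components, and let $\alpha_j$ be its period vector. Since $\omega^0$ is holomorphic on $S_v$, integrating over the disks gives $\pi|\omega^0|_v^2\le\pi|y^0_v|^2\le\Vol([\omega^0|_{S_v}])$. So if $\epsilon$ and the perturbation are small enough,
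$$\|\alpha_j\|\le2,\qquad\|x\|\ge j-2 .$$

Regard $x$ as a family of Laurent coefficients, which vanish for $n\ge2$ and on all half-edges which are not inner. Let $P$ and $P'$ be the restrictions to inner and outer half-edges. On each $S_v$ with $v\in W$ we have $\omega=\omega^0+\eta(x_v)$, so
$$x=TP(y^0+Gx).$$
Now let $\omega'\in\boH^1(\Sigma_{\bt})$ have periods $\alpha_j$ and coefficients $x'$. By \eqref{fixed}, $Px'=TP(y^0+Gx')$. Subtracting,
$$Px'-x=TPG(Px'-x)+TPGP'x'.$$
For the $\ell^2$ norm, $\|TP\|\le\tau_W<1$, where $\tau_W$ is the largest $|t_h|$ among the finitely many inner half-edges. Shrinking an outer disk multiplies the columns of $PG$ with index $(h,n)$ by $\lambda^n$. So lemma \ref{lemma-grunsky}, applied to the disks before shrinking, gives $\|PGP'\|\le\lambda$. Hence
$$\|Px'-x\|_{\ell^2}\le\frac{\lambda}{1-\tau_W}\Big(\sum_{v\in W}|\omega'|_v^2\Big)^{1/2}.$$
All norms on $\C^W$ are equivalent. So we can choose $\lambda$, depending only on $W$, $\bt$ and the norm, in such a way that $\|Px'-x\|\le\|\omega'\|$. Then $j-2\le\|x\|\le2\|\omega'\|$. This proves \eqref{goal} and theorem \ref{main}.
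\cqfd

\section{Proof of theorem \ref{spheres}}

Composing the maps \eqref{admissible} shows that $u\mapsto(\sum_{w\sim v}|u_w|)_v$ is bounded on $\boB_V$. Applying the composition to the indicator of a vertex shows that the degree is bounded. In this section $r$ is the common value of the radii, and $C$ denotes constants independent of $v$ and $\omega$.

\medskip

\noindent Proof of point 1. Let $z$ be a coordinate on $S_v$ for which the points $p_h$ are finite. The residues of $\omega^0$ have sum zero, so for each $h\in H_v$,
$$\omega^0=-\sum_{h'\in H_v\setminus\{h\}}a_{h'}\frac{dF_{h'}}{F_{h'}},\qquad F_{h'}=\frac{z-p_h}{z-p_{h'}}.$$
As a function of $z_h$, $F_{h'}$ is holomorphic and univalent in the unit disk, and vanishes at $0$. Koebe's estimate $|zF'/F|\le(1+|z|)/(1-|z|)$ for such functions gives
\begin{equation}\label{koebe}
\Big|z_h\frac{\omega^0}{dz_h}\Big|\le\frac{1+|z_h|}{1-|z_h|}\sum_{h'\in H_v}|a_{h'}| .
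\end{equation}
Hence $\frac1{2\pi}\max_{e\in E_v}|\alpha_e|\le|\omega^0|_v\le C\sum_{e\in E_v}|\alpha_e|$. We conclude by the boundedness of the maps \eqref{admissible}.

\medskip

\noindent Proof of point 2. Put $b_v=\max_{h\in H_v}|a_h|+|x_v|$, and let $N_v(\rho)$ be the maximum of $|\omega/dz_h|$ on the circles $|z_h|=\rho$, $h\in H_v$. By Parseval's identity,
$$b_v\le CN_v(\rho),\qquad b_v\le2|\omega|_v\le CN_v(r).$$
By \eqref{koebe} and lemma \ref{lemma-grunsky}, for any $\rho'<1$ we have $|y_{h,n}|\le C(\rho')^{-n}b_v$, with $C$ depending on $\rho'$. Take $\rho'>\max\{\rho,\|\bt\|_\infty/\rho\}$. Using $x=Ty$ and summing \eqref{laurent}, we get
$$N_v(\rho)\le C\Big(b_v+\sum_{w\sim v}b_w\Big).$$
This also holds for $\rho=r$. So the sequences $b_v$, $|\omega|_v$ and $N_v(\rho)$ have comparable norms in $\boB_V$. For admissible coordinates, Koebe's distortion theorem bounds $|dz/dz_h|$ from above and below on $|z_h|=\rho$. By the maximum principle, $N_v(\rho)$ is then comparable to the supremum of $|\omega/dz|$ on $\Omega_v(\rho)$.

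\medskip

\noindent Proof of point 3. Let $\Pi$ be the projection on the coefficients with $n=1$. We claim that $\|G_v\Pi\|\le\theta_1$ for some $\theta_1<1$ independent of $v$. If $x_v=\Pi x_v$, then $\eta(x_v)=d\sum_hu_h/(z-p_h)$ with $|u_h|\ge c_1|x_{h,1}|$. Since $D_h\subset D(p_h,c_2)$, equation \eqref{area} gives
$$\pi\big(|x_v|^2-|G_vx_v|^2\big)\ge\int_{\C\setminus\bigcup D(p_h,c_2)}\Big|\sum_h\frac{u_h}{(z-p_h)^2}\Big|^2 .$$
The integral is at least $c\sum|u_h|^2$ for some uniform $c>0$. Otherwise there is a sequence of configurations with a fixed number of points, normalised by $p_1=0$ and $|u_1|=\max|u_h|=1$, for which the integral tends to zero. Along a subsequence, each $u_h$ converges and each $p_h$ converges in $\C\cup\{\infty\}$. The limiting rational function vanishes on an open set. But it has a pole at $0$, because $|p_h|\ge c_1$ for $h\ne1$. This contradiction proves the claim.

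Choose $\tau$ with $\|\bt\|_\infty<\tau<1$, and put $Q=\Pi+\tau(1-\Pi)$. Since $Q^2=\tau^2+(1-\tau^2)\Pi$,
$$\|G_vQ\|^2=\|G_vQ^2G_v^*\|\le\tau^2+(1-\tau^2)\theta_1^2=:\theta^2<1 .$$
So $\theta^{-1}GQ$ is a vertex operator. Also $Q^{-1}T$ and $\frac\tau2Q^{-1}TR^{-1}$ are edge operators. Write $GT=(GQ)(Q^{-1}T)$ and apply lemma \ref{lemma-paths}. The $n$-th operator in \eqref{series} and the operator $(TG)^n$ then have norm at most $\frac4\tau\theta^{n-1}\kappa_n$. This is summable if $\kappa(\bt)\le1$, so the proof in section \ref{section-sufficiency} applies.

\medskip

\noindent Proof of point 4. Let $\frac1q=|\frac12-\frac1p|>0$. By Vitali's covering theorem, there are disjoint closed disks $\overline D(\zeta_j,b_j)$, $1\le j\le N$, in the open unit disk, with $b_j\le\frac12$ and $A=\sum b_j^2\in(\lambda^{-2},1)$. Put
$$\mu_j=b_j^2/A,\qquad t_j=\lambda\mu_j^{1/q}.$$
Then $\sum\mu_j=1$ and $\mu_j\le\lambda^2/4$. We may assume that $\lambda$ is so close to $1$ that all $t_j<1$.

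Let $\Gamma$ be the tree of finite words in the letters $1,\dots,N$. For the edge from $v$ to $vj$, take the coordinate $(z-\zeta_j)/b_j$ on $S_v$, the coordinate $1/z$ on $S_{vj}$, and the parameter $t_j$. These coordinates become admissible after a fixed M\"obius transformation which sends a point outside the closed disks to $\infty$.

The number $M_n(v,w)^q$ is at most $\lambda^{qn}$ times the product of the $\mu_j$ along the geodesic from $v$ to $w$. For fixed $v$, the geodesics which make $k$ steps towards the root and then $k'$ steps away from it contribute at most $1$ to the sum of these products. By proposition \ref{prop-lp}, $\kappa_n\le\lambda^n(n+1)^{2/q}$, so $\kappa(\bt)\le\lambda$.

Let $\varphi_j(z)=\zeta_j+b_jt_jz$. For $v=j_1\cdots j_n$, let $\varphi_v=\varphi_{j_1}\circ\cdots\circ\varphi_{j_n}$, let $l_v$ be the ratio of this similarity, and let $\mu_v=\mu_{j_1}\cdots\mu_{j_n}$. The maps $\varphi_v$ identify $\Sigma_{\bt}$ with the complement in the sphere of the Cantor set $Z=\bigcup_j\varphi_j(Z)$.

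\medskip

Assume that $p>2$. Let $\mu$ be the probability measure on $Z$ with $\mu(\varphi_v(Z))=\mu_v$. As is classical in removability problems, we consider its Cauchy transform
$$\Phi(z)=\int\frac{d\mu(\zeta)}{z-\zeta}.$$
Then $d\Phi$ is a nonzero holomorphic differential on $\Sigma_{\bt}$ with zero periods. Let $z$ lie on the image under $\varphi_v$ of one of the circles $|z_h|=r$ of $S_v$. Since $r>\max t_j$, the distance from $z$ to $\varphi_v(Z)$ is at least $l_v/C$. If $uj$ is a prefix of $v$, then $z\in\varphi_u(D(\zeta_j,b_j))$, so the distance from $z$ to $\varphi_u(Z)\setminus\varphi_{uj}(Z)$ is at least $l_u/C$. Therefore
$$|\Phi'(z)|\le C\sum_{u\text{ prefix of }v}\frac{\mu_u}{l_u^2}\le C\,\frac{\mu_v}{l_v^2},$$
where the last step uses $\mu_j/(b_jt_j)^2=1/(At_j^2)>1$. For a word $v$ of length $n$, this gives
$$|d\Phi|_v\le C\,\frac{\mu_v}{l_v}=C\,\mu_v^{1/p}\,(\lambda\sqrt A)^{-n}.$$
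The $\mu_v$ have sum $1$ over the words of each length, and $\lambda\sqrt A>1$. So this sequence is in $\ell^p$, and $L$ is not injective.

\medskip

Assume that $p<2$. Replace the sphere at the root by $(\C/4\Z)\cup\{\pm i\infty\}$, with the same disks $D(\zeta_j,b_j)$. Add a loop at the root, with the coordinates $\exp(\pm\frac{\pi i}2(z\mp i))$ on the disks $\pm\operatorname{Im}z>1$ and the parameter $\frac12$. The coordinates can again be made admissible, and the bound on $\kappa(\bt)$ is unchanged. Now $\Sigma_{\bt}$ is a flat torus minus $Z$. The differential $dz$ has exactly one nonzero period, so its period vector is in $\boP$. For a word $v$ of length $n$, $|dz|_v$ is comparable to
$$l_v=\mu_v^{1/p}\,(\lambda\sqrt A)^{n}.$$
This sequence is not in $\ell^p$, but it is in $\ell^2$ because $\sum(b_jt_j)^2<1$. By theorem \ref{main}, $dz$ is the only differential with these periods and finite $\ell^2$ norm. Since $\ell^p\subset\ell^2$, $L$ is not onto.
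\cqfd

\section{Dependence on the size of the necks}

For $\zeta$ in the open unit ball of $\ell^\infty(E)$, write $\zeta\bt=(\zeta_et_e)_{e\in E}$. We keep the components and the radii $r_h$ fixed.

\begin{proposition}
Assume that $\kappa(\bt)<1$, and let $\alpha\in\boP$. The coefficients $(R^{-1}x,Ry)\in\boX\times\boX$ of the differential in $\boH^1(\Sigma_{\zeta\bt})$ with periods $\alpha$ depend holomorphically on $\zeta$ in the whole unit ball.
\end{proposition}
Proof. Each of the operators $T$, $TR^{-1}$, $R^{-1}T$ and $R^{-1}TR^{-1}$ is a power series in $\zeta$. Its term of degree $n$ acts on the coefficients of index $n$, and has norm at most $4\kappa_1\|\zeta\|_\infty^n$ by lemma \ref{lemma-paths}. So each term of \eqref{series} is holomorphic in $\zeta$. The bound $4\kappa_n\|\alpha\|$ on the $n$-th term holds uniformly in the ball, so the sum is holomorphic. The same is then true of $Ry=Ry^0+RGx$.
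\cqfd

\section{Meromorphic differentials}

Let $\omega^0$ be a differential on $\Sigma_0$ which is regular except for finitely many poles on each component, lying outside the disks $D_h$ and away from the cycles $A_{v,j}$. We assume no uniform bound on the number of these poles, their orders or their mutual distances. The definition of $\|\omega^0\|$ still makes sense.

\begin{proposition}
If $\kappa(\bt)<1$ and $\|\omega^0\|<\infty$, there is a unique meromorphic differential $\omega$ on $\Sigma_{\bt}$ with $\|\omega\|<\infty$ which has the same periods as $\omega^0$, has the same principal parts at these poles, and is otherwise regular. It satisfies $\|\omega-\omega^0\|\le6\sum_{n\ge1}\kappa_n\|\omega^0\|$.
\end{proposition}
Proof. The coefficients $y^0$ of $\omega^0$ still satisfy $\limsup_n|y^0_{h,n}|^{1/n}\le1$ and $\|Ry^0\|\le\|\omega^0\|$. Define $x$ by \eqref{series} and put $\omega=\omega^0+\eta(x_v)$ on $S_v^{\bt}$. As in section \ref{section-sufficiency}, these differentials agree on the necks and satisfy \eqref{difference}. The difference of two solutions is an element of $\boH^1(\Sigma_{\bt})$ with zero periods, so it vanishes by theorem \ref{main}.
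\cqfd

\begin{thebibliography}{99}
\bibitem{accola} R. D. M. Accola: The bilinear relation on open Riemann surfaces. Trans. Amer. Math. Soc. 96 (1960), 143--161.
\bibitem{chen-traizet} H. Chen, M. Traizet: Stacking disorder in periodic minimal surfaces. arXiv:1908.06276.
\bibitem{fay} J. D. Fay: Theta Functions on Riemann Surfaces. Lecture Notes in Mathematics 352, Springer (1973).
\bibitem{gkn} S. Grushevsky, I. Krichever, C. Norton: Real-normalized differentials: limits on stable curves. arXiv:1703.07806.
\bibitem{hu-norton} X. Hu, C. Norton: General variational formulas for Abelian differentials. arXiv:1706.05366.
\bibitem{kapovich} M. Kapovich: Periods of abelian differentials and dynamics. arXiv:1710.11234.
\bibitem{kusunoki} Y. Kusunoki: On Riemann's period relations on open Riemann surfaces. Mem. Coll. Sci. Univ. Kyoto Ser. A Math. 30 (1956), 1--22.
\bibitem{marden} A. Marden: The bilinear relation on open Riemann surfaces. Trans. Amer. Math. Soc. 111 (1964), 225--239.
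\bibitem{rss} D. Radnell, E. Schippers, W. Staubach: A model of the Teichm\"uller space of genus-zero bordered surfaces by period maps. arXiv:1710.06960.
\bibitem{ss} E. Schippers, W. Staubach: A scattering theory of harmonic one-forms on Riemann surfaces. arXiv:2112.00835.
\bibitem{traizet} M. Traizet: Opening infinitely many nodes. arXiv:1010.4487.
\bibitem{yamada} A. Yamada: Precise variational formulas for abelian differentials. Kodai Math. J. 3 (1980), 114--143.
\end{thebibliography}
\end{document}
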